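\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem, amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{defn}{section}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Encoding subshifts through noisy channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Krieger's embedding theorem to noisy channels. For any stationary channel whose inputs form a mixing shift of finite type, we characterize the subshifts of entropy below the zero-error capacity that can be sent through it, without error, by a sliding block code. The conditions concern synchronization and periodic points, and for a deterministic channel they reduce to a theorem of MacDonald. We also show that zero-error capacity is undecidable for channels with finite memory: even when the input is unconstrained, no algorithm determines whether the capacity exceeds a certain fixed value, or whether a certain fixed full shift can be sent.
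\end{abstract}

\section{Introduction}\label{intro-sec}

Shannon's zero-error theory \cite{shannon} asks how much information can be sent through a noisy channel when no confusion at all is tolerated. Its codes are block codes, and sender and receiver are assumed to agree on where blocks begin. In the stationary form of the problem, the source is a subshift, the encoder and decoder are sliding block codes, and every point of the source must be recovered. For a noiseless channel this problem is solved by Krieger's embedding theorem \cite{krieger}. MacDonald \cite{macdonald} solved it for channels that distort their input deterministically. In this paper we allow arbitrary noise.

Let the inputs form a mixing shift of finite type (SFT) $X$. Suppose that each input has a nonempty set of possible outputs, and that the possible input--output pairs form a subshift. Two inputs are \emph{confusable} if they have a possible output in common. The confusable pairs form a reflexive, symmetric subshift $R \subset X \times X$, and nothing else about the noise will matter. We therefore call any such pair $(X,R)$ a \emph{channel}, and say that it has \emph{finite memory} if $R$ is an SFT. Memoryless channels, finite-state channels, and adversaries who may alter a bounded number of symbols in every window are all examples.

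An \emph{encoding} of a subshift $Z$ is a sliding block code $\psi: Z \to X$ such that $\psi(z)$ and $\psi(z')$ are confusable only when $z = z'$. By compactness, $z$ is then recovered from any output by a sliding block code. Two blocks of length $n$ are \emph{confusable} if they appear at the same coordinates in a confusable pair of points. If $\alpha_n$ is the largest number of pairwise non-confusable blocks of length $n$, the \emph{zero-error capacity} is
\[
C = \lim_{n \to \infty} \frac{1}{n} \log \alpha_n .
\]
We say that $x, x' \in X$ are \emph{$k$-separated} if $x_{[i,i+k)}$ and $x'_{[i,i+k)}$ are non-confusable for some $i$. We write $Z_k$ for the $k$th Markov approximation of $Z$, the SFT whose allowed blocks of length $k$ are those of $Z$. Our main result is the following.

\begin{thm}\label{main-thm}
Let $(X,R)$ be a channel with zero-error capacity $C$, and let $Z$ be an infinite subshift with $h(Z) < C$. Then $Z$ has an encoding if and only if both of the following hold.
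\begin{enumerate}[label=(\roman*)]
\item The channel is \emph{synchronizable}: for every $t \geq 1$, some $x \in X$ is not confusable with $\sigma^t x$.
\item For some $k \geq 1$, there is a shift-commuting map $f$ from the periodic points of $Z_k$ to $X$ that takes distinct points to $k$-separated points.
\end{enumerate}
\end{thm}

The map $f$ is not required to be continuous. When $Z$ is an SFT and the channel has finite memory, (ii) says simply that the periodic points of $Z$ can be mapped equivariantly to pairwise non-confusable points. Theorem \ref{main-thm} contains the following result, in which $q_n$ counts points of least period $n$.

\begin{thm}[Theorem 1.1 in \cite{macdonald}]\label{mac-thm}
Let $\pi: X \to Y$ be a factor code on a mixing SFT, and let $r_n(\pi)$ count the points of least period $n$ in $Y$ having a preimage of least period $n$. A subshift $Z$ with $h(Z) < h(Y)$ admits a sliding block code $\psi: Z \to X$ with $\pi \circ \psi$ injective if and only if $q_n(Z) \leq r_n(\pi)$ for all $n$.
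\end{thm}

Indeed, the theorem is trivial for finite $Z$. For infinite $Z$, take $R = \{(x,x') : \pi(x) = \pi(x')\}$. Then $C = h(Y)$, condition (i) is automatic, and (ii) reads $q_n(Z_k) \leq r_n(\pi)$ for all $n$. By Lemma 2.6 of \cite{macdonald} and its proof, this holds for large $k$ as soon as it holds for $Z$.

Both conditions in Theorem \ref{main-thm} reflect phenomena that do not occur for deterministic channels. First, if $X$ is the full $2$-shift and $x$ is confusable only with $x$ and $\sigma^{\pm 1} x$, then $C = \log 2$, yet (i) fails and no infinite subshift has an encoding. Second, (ii) cannot be checked one period at a time. Take the alphabet $\{0,1,2,3,4\}$, forbid $22$, $33$ and $44$, and let the receiver distinguish two different letters exactly when both lie in $\{0,1\}$ or both lie in $\{2,3,4\}$. The orbits of $(23)^\infty$ and $(24)^\infty$ can be used together. But as soon as a fixed point is used, the only usable orbit of period $2$ is that of $(01)^\infty$.

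The following corollary shows that synchronization, when it is possible at all, costs nothing in rate. Call a subshift of $X$ \emph{independent} if no two distinct points of it are confusable.

\begin{cor}\label{cap-cor}
For a synchronizable channel, $C$ is the supremum of the entropies of the independent mixing SFTs in $X$. A subshift $Z$ with $h(Z) < C$ has an encoding if it has no periodic points, and in any case has a finite-to-one extension with an encoding.
\end{cor}

For a memoryless channel with confusability graph $G$, we have $C = \log \Theta(G)$, where $\Theta(G)$ is the Shannon capacity of $G$. It is a well-known open problem whether $\Theta(G)$ can be compared algorithmically with a given number; see \cite{alon-lubetzky}. Our second theorem settles the corresponding problem for channels with finite memory, and shows that the strict inequality in Theorem \ref{main-thm} cannot be relaxed in any effective way.

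\begin{thm}\label{undec-thm}
There is an integer $\nu$ for which neither of the following can be decided, given a channel with finite memory whose input shift is a full shift:
\begin{enumerate}[label=(\alph*)]
\item whether $C > \log \nu$;
\item whether the full $\nu$-shift has an encoding.
\end{enumerate}
\end{thm}

Below capacity, on the other hand, the problem is decidable.

\begin{cor}\label{dec-cor}
There is an algorithm which, given a channel with finite memory and an SFT $Z$ with $h(Z) < C$, decides whether $Z$ has an encoding.
\end{cor}

To prove Theorem \ref{main-thm}, we construct an independent mixing SFT with enough entropy and enough periodic points, and then apply Krieger's theorem. This way of organizing the argument is taken from the proof of Theorem \ref{mac-thm} given by Marcus, Meyerovitch, Thomsen and Wu \cite{mmtw}. Our stamps are noisy versions of those in \cite{macdonald}, and our frames resemble classical self-synchronizing codes \cite{gilbert}.

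The main difficulty is new. Points of small period must be coded by $f$, over which we have no control. Wherever we stop using $f$, the points it has supplied may be confusable with an efficient code for, say, twice their period. We therefore use $f$ exactly for the periods dividing a highly divisible number $M$. A point of any other period $m$ interacts with these only through residues modulo $d = \gcd(m,M) \leq m/2$. When $d$ is comparable to $m$, we copy into each codeword one period of a $d$-periodic point supplied by $f$. The copy inherits the required separation and carries information at the rate of the source, while the rest of the codeword carries information at a rate close to $C$. The constructions are in Section \ref{sec-code} and the estimates in Section \ref{sec-count}. Section \ref{sec-conseq} contains the remaining proofs.

Other extensions of Krieger's and MacDonald's theorems \cite{mmtw,krieger-sofic,mmw} concern sofic targets and deterministic channels. Kieffer \cite{kieffer} studied stationary coding over noisy channels with almost sure recovery of an ergodic source. Zero-error capacities of channels with memory are studied in \cite{acz,cfk}. The ordinary, probabilistic capacity of finite-state channels is known to be uncomputable \cite{elkouss}, by a different method. Our proof of Theorem \ref{undec-thm} uses the standard device of encoding a computation as a path in a finitely described graph; see for example \cite{kuske-lohrey}.

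Two questions remain open. Theorem \ref{undec-thm} does not cover memoryless channels; see Remark \ref{theta-rmk}. Also, for a channel with finite memory and a source not of finite type, we do not know whether $Z_k$ can be replaced by $Z$ in (ii).

\section{Conventions, definitions, and background}\label{conv-sec}

\subsection{Subshifts}

We follow \cite{lind-marcus}. We write $\cB_n(X)$ for the set of blocks of length $n$ in a subshift $X$, $h(X)$ for its entropy, and $X^{[k]}$ for its $k$th higher block shift. The Markov approximations $Z_k$ decrease to $Z$, and $h(Z_k) \to h(Z)$. A proper subshift of an irreducible SFT has strictly smaller entropy.

A mixing SFT $X$ has a \emph{gap} $g \geq 1$: any two of its blocks can be joined by a block of any prescribed length at least $g$. We call the joining block a \emph{connector}. When $X$ is a $1$-step SFT, we fix one connector for each length and each pair of adjacent letters.

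We use two published results.

\begin{thm}[Krieger \cite{krieger}]\label{krieger-thm}
Let $W$ be a mixing SFT and $Z$ a subshift. If $h(Z) < h(W)$ and $q_n(Z) \leq q_n(W)$ for all $n$, then $Z$ embeds into $W$.
\end{thm}

\begin{lemma}[a case of Boyle's extension lemma \cite{boyle}]\label{retract}
If $X \subset \cA^{\Z}$ is a mixing SFT with a fixed point, then some sliding block code $\cA^{\Z} \to X$ is the identity on $X$.
\end{lemma}

\subsection{Channels}

Let $(X,R)$ be a channel and $g$ a gap for $X$. Corresponding subblocks of confusable blocks are confusable. Hence $\alpha_n$ is nondecreasing, and joining codewords by connectors gives $\alpha_{j(n+g)} \geq \alpha_n^j$. So the limit defining $C$ exists, and
\begin{equation}\label{cap-sup}
C = \sup_n \frac{\log \alpha_n}{n+g}.
\end{equation}

\begin{lemma}\label{window}
If $\psi: Z \to X$ is an encoding, there is $\ell$ such that $\psi(z)_{[-\ell,\ell]}$ and $\psi(z')_{[-\ell,\ell]}$ are non-confusable whenever $z_0 \neq z'_0$. In particular, $h(Z) \leq C$.
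\end{lemma}

\begin{proof}
Otherwise, since $R$ is closed, a limit of counterexamples is a pair with $z_0 \neq z'_0$ and $(\psi(z),\psi(z')) \in R$. Choosing one point $z$ for each possible block $z_{[0,n)}$, we obtain $|\cB_n(Z)| \leq \alpha_{n+2\ell}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main-thm}]
Let $\psi$ be an encoding. As $Z$ is infinite, for each $t \geq 1$ there is $z \in Z$ with $z \neq \sigma^t z$, and then $\psi(z)$ is not confusable with $\sigma^t \psi(z)$. This gives (i). For large $k$, the local rule of $\psi$ defines a code $Z_k \to X$ which still satisfies the conclusion of Lemma \ref{window}, with $2\ell + 1 \leq k$. Its restriction to the periodic points gives (ii).
\end{proof}

\subsection{Letterwise channels}

\begin{defn}
A \emph{letterwise channel} consists of a mixing $1$-step SFT $X$, using every letter of its alphabet $\cA$, and a symmetric irreflexive relation on $\cA$, called \emph{clashing}. Two points, or two blocks of equal length, \emph{clash} if they have clashing letters at some coordinate. Two points are confusable when they do not clash. A letter is \emph{visible} if it clashes with some letter.
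\end{defn}

Two blocks that do not clash, and that have the same first letter and the same last letter, are confusable. So $C$ is also the exponential growth rate of the largest size of a set of pairwise clashing blocks.

\begin{lemma}\label{wlog-letter}
Let $(X,R)$ be a synchronizable channel and let $0 \leq h < C$. Declare two letters of $X^{[k]}$ to clash if they are non-confusable as blocks of $X$. For all large $k$, this defines a synchronizable letterwise channel of capacity greater than $h$. Two points clash in it exactly when they are $k$-separated, so any encoding for it gives an encoding for $(X,R)$.
\end{lemma}

\begin{proof}
By \eqref{cap-sup}, choose $n$ with $\log \alpha_n > (n+g)h$; in particular $\alpha_n \geq 2$. Let $k \geq n$ be large enough that $X^{[k]}$ is $1$-step. Joining non-confusable blocks of length $n$ by connectors shows that the new capacity is at least $(\log \alpha_n)/(n+g)$. For $t \geq n+g$, a point containing two non-confusable blocks of length $n$ at offset $t$ is $k$-separated from its shift by $t$. For each of the finitely many smaller $t$, some $x$ is not confusable with $\sigma^t x$, and these two points are $k$-separated for large $k$ because $R$ is closed.
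\end{proof}

\section{Coding}\label{sec-code}

Throughout this section and the next, $X$ is a synchronizable letterwise channel with alphabet $\cA$, gap $g$ and capacity $C$. In Section \ref{ss-stamp} we show how to make a code irreducible. In Section \ref{ss-frame} we introduce frames, and in Section \ref{ss-tail} we use them to build a code that is compatible with a given coding of the points of small period.

\subsection{Stamps and separating graphs}\label{ss-stamp}

We consider finite directed graphs in which every edge lies on a bi-infinite path, with edges labeled by letters so that the label of every path is a block of $X$. Such a graph is \emph{separating} if distinct bi-infinite paths have clashing labels. The label map is then an encoding of its edge shift.

\begin{lemma}\label{stamp}
For every block $u$ of $X$ there is a block $s$ that begins and ends with $u$ and that, for each $1 \leq t \leq |u|+g$, contains two clashing letters at distance $t$. We call $s$ a \emph{stamp} for $u$.
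\end{lemma}

\begin{proof}
By synchronizability, for each $t$ some block contains two clashing letters at distance $t$. Join these blocks, and two copies of $u$, by connectors.
\end{proof}

\begin{prop}\label{connect}
Let $V$ be a separating graph, and suppose that some block $u$ of $X$ clashes with the label of every path of length $|u|$ in $V$. Then $V$ is a subgraph of an irreducible separating graph.
\end{prop}

\begin{proof}
By compactness, there is $\ell$ such that two paths of length $2\ell+1$ in $V$ whose labels do not clash have the same middle edge. Let $s$ be a stamp for $u$. For each vertex $v$, fix a path $\gamma_v^+$ starting at $v$ and a path $\gamma_v^-$ ending at $v$, both of length $\ell + |s|$. For each ordered pair of vertices $(v,v')$, add a path from $v$ to $v'$ through new vertices. Label it by the label of $\gamma_v^+$, a connector of length $g$, the stamp $s$, a connector of length $g$, and the label of $\gamma_{v'}^-$, in that order. Call the stamp together with its two connectors a \emph{junction}.

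The resulting graph is irreducible. The label of a bi-infinite path in it consists of junctions separated by labels of paths in $V$, each of length at least $2|s|$. Let $x$ and $x'$ be two such labels that do not clash, and suppose that a junction of $x$ has its stamp on $[0,|s|)$. This interval meets at most one junction of $x'$. It must meet one, since otherwise the initial copy of $u$ would clash with $x'$. Let the stamp of that junction start at $t$. If $|t| \geq |u|+g$, then the initial or the final copy of $u$ in $x$ lies outside this junction, and so clashes with $x'$. If $0 < |t| < |u|+g$, the two stamps clash. Hence $t=0$, and by symmetry $x$ and $x'$ have their junctions in the same places.

Between consecutive junctions, each of $x, x'$ is the label of a path in $V$ of the form $\gamma_v^- \delta \gamma_{v'}^+$, where $\delta$ is the corresponding part of the original path and may have length zero. The two paths agree except possibly on their first and last $\ell$ edges, so they have the same $v$, $\delta$ and $v'$. The same argument applies on infinite intervals without junctions. Thus the original paths are equal.
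\end{proof}

\subsection{Frames}\label{ss-frame}

Fix $0 \leq h < C$ and two clashing letters $a$ and $b$. For large $n$ there are more than $e^{(n+2g+1)h}$ pairwise clashing blocks of length $n$. Adding the letter $a$ and two connectors to each, we obtain a set $\cD$ of pairwise clashing blocks of a common length $L \geq 2g+3$. Each of them begins with $a$ and may be followed by $a$, and
\[
C_1 := \frac{1}{L} \log |\cD| > h .
\]
We call these blocks \emph{cells}. Let $u_*$ be a block with the letter $b$ at the positions $j(L+1)$, $0 \leq j < 2L$. It has two copies of $b$ in every residue class modulo $L$. Let $s$ be a stamp for $u_*$, and put
\[
c = |s| + L + 2g .
\]
Fix a prefix-free binary code for the positive integers in which $m$ has $O(\log m)$ digits, and use two fixed cells as the digits.

\begin{defn}[frame]
Let $m$ be large and let $\tau$ be a block with $|\tau| \leq m/2$. A \emph{frame} of length $m$ with \emph{tail} $\tau$ is a block of length $m$, indexed by $[0,m)$, consisting in order of:
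\begin{itemize}[nosep]
\item the stamp $s$ and a connector of length $g$;
\item $\lfloor (m - |s| - |\tau| - 3g)/L \rfloor$ cells;
\item a connector, whose length lies in $[g, g+L)$;
\item the tail $\tau$, and a connector of length $g$ that may be followed by $s$.
\end{itemize}
The first cells spell the code for $m$ and form the \emph{header}. The others are arbitrary and are called \emph{data cells}.
\end{defn}

Frames can be concatenated freely. We also allow a frame to be \emph{patched} at a position $i$ with a letter $\beta$, provided that $[i-g-1,i+g+1]$ lies within the data cells. This means that we give a fixed value to the one or two cells meeting that interval, which no longer count as data, and then replace the letters on $[i-g,i+g]$ by $\beta$ and two connectors. Distinct patches must be more than $|u_*| + 4L$ apart. A patch alters the initial letter of at most one cell.

\begin{lemma}\label{guard}
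Suppose that $x \in X$ has a frame of length $m$ with tail $\tau$ starting at $0$, and that $x' \in X$ has a frame starting at $t$, where $0 \leq t \leq m - |\tau| - c$. If $x$ and $x'$ do not clash, then $t=0$ and the two frames have the same length.
\end{lemma}

\begin{proof}
If $1 \leq t \leq |u_*|+g$, the stamps clash. If $t > |u_*|+g$, then the copy of $u_*$ at the end of the stamp of $x'$ lies within the cells of $x$. Two of its letters $b$ face initial positions of cells, and at most one of those positions has been patched. So some $b$ faces an $a$, which is a clash. Therefore $t=0$. The headers are now aligned, and they would clash if the lengths were different.
\end{proof}

\subsection{Tails and periodic points}\label{ss-tail}

The purpose of a tail is to clash with the points of small period. We use two kinds, the first of which comes from the following lemma. Put $c_1 = |\cA|(g+1)^2$.

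\begin{lemma}\label{universal}
For every $d \geq 1$ there is a block $\tau_d$ of length at most $c_1 d$ in which every letter occurs in every residue class modulo $d$.
\end{lemma}

\begin{proof}
Take $|\cA|(g+1)$ intervals of length $d$, starting at consecutive multiples of $(g+1)d$, and index them by the pairs $(\beta,i)$ with $\beta \in \cA$ and $0 \leq i \leq g$. In the interval indexed by $(\beta,i)$, put $\beta$ at the offsets congruent to $i$ modulo $g+1$. The prescribed letters are at least $g+1$ apart, so connectors complete the block.
\end{proof}

Now let $Z$ be an infinite SFT with $h(Z) < C$, and take $h = h(Z)$ in Section \ref{ss-frame}. Let $f$ be a shift-commuting map from the periodic points of $Z$ to $X$ that takes distinct points to clashing points. Then $f$ is injective and preserves least periods. An infinite SFT has at least two periodic points, so every point in the image of $f$ contains a visible letter. Write
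\[
I_d = \{ f(z) : z \in Z, \ \sigma^d z = z \}.
\]

Fix $\theta > 0$ and $h_1$ with
\[
c_1 \theta \leq 1/6, \qquad h < h_1 < C_1(1 - c_1\theta).
\]
Let $N$ be a large integer, depending only on the data fixed so far, and let $M$ be a multiple of $N!$. Every $m$ not dividing $M$ then exceeds $N$. Put $M' = \lceil M/\theta \rceil$. For each $m < 2M'$ not dividing $M$, let
\[
d = \begin{cases} \gcd(m,M) & \text{if } m < M', \\ M & \text{if } m \geq M', \end{cases}
\]
and define a set $\cF_m$ of frames of length $m$ as follows.

\begin{description}
\item[Type I: $d \leq \theta m$.] The set $\cF_m$ consists of all unpatched frames with tail $\tau_d$. This case includes every $m \geq M'$. The tail has length at most $m/6$.

\item[Type II: $d > \theta m$.] Here $d$ is a proper divisor of $m$, and the tail will occupy $J = [m-g-d, m-g)$. For each integer $e$ with $|e| \leq c$, choose a position $j_e \in J$ and two clashing letters $a_e, b_e$. The positions must be at least $\sqrt{m}$ from each other and from both ends of $J$. The set $\cF_m$ consists of the frames with tail $p_J$, where $p \in I_d$ satisfies $p_{j_e} = a_e$ for all $e$, patched for every $e$ at the position $j_e - d + e$ with the letter $b_e$.
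\end{description}

In type II we have $d \leq m/2$, so each patch position lies in $[\sqrt{m} - c - g, \ m - d - \sqrt{m} + c]$. The stamp and header occupy $O(\log m)$ positions, and the patch positions are at least $\sqrt{m} - 2c$ apart. So the patches are permitted when $N$ is large. We also take $N \geq 12c$.

Distinct frames in $\cF_m$ clash. Indeed, either they differ in a data cell, or they come from distinct points of $I_d$. In the latter case those points clash, and being $d$-periodic they clash within $J$.

Let $V$ be the disjoint union of the following labeled graphs:
\begin{itemize}[nosep]
\item for each orbit in $I_M$, a cycle labeled by one least period of it;
\item for each $m < M'$ not dividing $M$ and each frame in $\cF_m$, a cycle labeled by that frame;
\item the \emph{flower}, which has a central vertex and, for each frame in $\cF_m$ with $M' \leq m < 2M'$, a closed path through that vertex labeled by the frame. We call these paths \emph{petals}.
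\end{itemize}

\begin{prop}\label{separating}
The graph $V$ is separating.
\end{prop}

\begin{proof}
Let $x$ and $x'$ be the labels of two bi-infinite paths, and suppose that they do not clash. We show that the paths are equal.

\emph{Case 1: both paths lie in cycles of the first kind.} Then $x = x'$ by the property of $f$. The paths are equal because each of these cycles has length equal to the least period of its label.

\emph{Case 2: exactly one path lies in a cycle of the first kind.} We show that this cannot happen. Say $x' \in I_M$, and let $x'_j$ be a visible letter. If $x$ comes from the flower, it contains $\tau_M$, so it has a letter clashing with $x'_j$ at a position congruent to $j$ modulo $M$. This is a clash with $x'$.

Otherwise $x$ repeats a frame of length $m < M'$, and after shifting both points we may assume that the frame starts at $0$. Recall that $d = \gcd(m,M)$. By the Chinese remainder theorem, whenever $i \equiv i' \pmod d$, the letters $x_i$ and $x'_{i'}$ face each other at some coordinate. In type I, the tail has a letter clashing with $x'_j$ at a position congruent to $j$ modulo $d$, so $x$ and $x'$ clash.

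In type II, let the tail come from $p \in I_d \subset I_M$. If $p \neq x'$, then $p_{i'}$ clashes with $x'_{i'}$ for some $i'$. Choose $i \in J$ with $i \equiv i' \pmod d$. Then $x_i = p_{i'}$, so $x$ and $x'$ clash. If $p = x'$, then at the position $j_0 - d$ the letter $b_0$ of $x$ faces the letter $a_0$ of $x'$, and again they clash.

\emph{Case 3: both paths lie in the flower.} Let a frame of $x$, of length $m$, start at offset $t \in [0,m')$ within a frame of $x'$ of length $m'$. Suppose $t > 5m'/6 - c$. Then the next frame of $x'$ starts at offset $m'-t$ from the frame of $x$, and
\[
0 < m' - t < M'/3 + c \leq 5m/6 - c,
\]
contradicting Lemma \ref{guard}. So $t \leq 5m'/6 - c$, and Lemma \ref{guard} gives $t=0$ and $m = m'$. Thus all frames are aligned. Since distinct frames of equal length clash, the paths are equal.

\emph{Case 4: all remaining pairs.} By symmetry, we may assume that $x$ repeats a frame of length $m < M'$ with tail $\tau$, and that $x'$ has a frame of length $m' \geq m$ with tail $\tau'$ starting at $0$. Let $t \in [0,m)$ be the position at which a frame of $x$ starts. If $t=0$, then $m'=m$ by Lemma \ref{guard}, the two frames are equal, and we are done.

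Suppose that $t>0$. Applying Lemma \ref{guard} to the frame of $x'$ at $0$, and to the frame of $x$ at $t-m$, gives
\begin{equation}\label{squeeze}
m' - |\tau'| - c < t < |\tau| + c .
\end{equation}
Each tail occupies either exactly half of its frame or at most a third of it. If either tail occupies at most a third, then \eqref{squeeze} gives $m' < 12c$, which is false. So both frames are of type II, with $|\tau| = m/2$ and $|\tau'| = m'/2$. In particular $x'$ has period $m'$, and \eqref{squeeze} gives $m' < m + 4c$.

If $m' > m$, then $\gcd(m,m') < 4c$. Some frame of $x$ therefore starts at an offset in $[0,4c)$ from some frame of $x'$, and Lemma \ref{guard} gives the contradiction $m = m'$. If $m' = m$, then $d = m/2$, and \eqref{squeeze} gives $t = d+e$ with $|e| < c$. At the position $j_e - d + e$, the point $x'$ has the letter $b_e$. The point $x$ has the letter of its frame with index $j_e - d + e - t \equiv j_e \pmod m$, namely $a_e$. This clash completes the proof.
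\end{proof}

The last ingredient is the following proposition, which is proved in Section \ref{sec-count}.

\begin{prop}\label{enough}
The integers $N$ and $M$, and the choices in type II, can be made so that:
\begin{enumerate}[label=(\alph*), nosep]
\item $|\cF_m| \geq q_m(Z)$ for each $m < M'$ not dividing $M$;
\item $|\cF_m| \geq 3e^{h_1 m}$ for $M' \leq m < 2M'$;
\item $q_n(Z) \leq e^{h_1 n}$ for all $n \geq M'$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of sufficiency in Theorem \ref{main-thm}]
Condition (ii) remains true when $k$ is increased. By Lemma \ref{wlog-letter}, and since $h(Z_k) \to h(Z)$, we may replace $Z$ by $Z_k$ and assume that we are in the setting of this section. Construct $V$ as in Proposition \ref{enough}.

Delete one petal of length $M'$ from $V$, obtaining a graph $V_0$. By Proposition \ref{separating}, the periodic point that repeats the deleted frame clashes with the label of every bi-infinite path in $V_0$. By compactness, some block of this point clashes with the label of every path of that length in $V_0$. By Proposition \ref{connect}, $V_0$ is a subgraph of an irreducible separating graph. Let $W$ be the edge shift of that graph. It is mixing, because there are petals of lengths $M'$ and $M'+1$, and the label map is an encoding of $W$.

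If $n$ divides $M$, the cycles of the first kind give $q_n(W) \geq q_n(Z)$. If $n < M'$ does not divide $M$, the cycles of the second kind do so, by (a). If $n \geq M'$, write $n = m + jM'$ with $M' \leq m < 2M'$. A petal of length $m$, followed by $j$ petals of length $M'$ all different from it, gives a point of least period $n$. By (b) and (c),
\[
q_n(W) \geq (3e^{h_1 m} - 1)(3e^{h_1 M'} - 2)^j \geq e^{h_1 n} \geq q_n(Z).
\]
This also shows that $h(W) \geq h_1 > h(Z)$. By Theorem \ref{krieger-thm}, $Z$ embeds into $W$, and composing with the label map gives an encoding of $Z$.
\end{proof}

\section{Counting}\label{sec-count}

A frame of type II is useful only if $Z$ has many points of period dividing $d$ whenever it has many of period $m$. This is where we use the assumption that $Z$ is of finite type.

\begin{lemma}\label{regular}
Let $Z$ be an SFT. There are integers $K, P \geq 1$ and a number $\eta_0 > 0$ with the following property. Suppose that $m, d > K$, that $\gcd(m,P)$ divides $d$, and that $q_m(Z) > 0$. Then for some $\eta \in [\eta_0, h(Z)]$,
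\[
q_m(Z) \leq K e^{\eta m} \qquad \text{and} \qquad |\{ z \in Z : \sigma^d z = z \}| \geq K^{-1} e^{\eta d}.
\]
\end{lemma}

\begin{proof}
Present $Z$ as an edge shift, and let $P$ be the product of the periods of its irreducible components. A point of least period $m$ lies in a component whose period divides $m$. For large $m$ this component is not a single cycle, so it has positive entropy. Let $\eta$ be the largest entropy of a component whose period divides $m$; this takes only finitely many values. The period of any such component divides $\gcd(m,P)$, and hence divides $d$.

By the Perron--Frobenius theorem, a component of period $r$ and entropy $\eta'$ has $(r + o(1))e^{\eta' n}$ points fixed by $\sigma^n$ as $n \to \infty$ through multiples of $r$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enough}]
Let $K, P, \eta_0$ be as in Lemma \ref{regular}, and take $M = P \cdot N!$. All lengths $m$ under consideration exceed $N$, and the implied constants below do not depend on $N$ or $M$.

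For large $N$ we have $q_n(Z) \leq e^{h_1 n}$ for all $n > N$, which gives (c). A frame of type I has at least $(m - c_1 \theta m)/L - O(\log m)$ data cells. So for large $N$,
\[
|\cF_m| \geq \exp\bigl( C_1(1 - c_1\theta) m - O(\log m) \bigr) \geq 3e^{h_1 m}.
\]
This gives (b), and (a) in type I.

Consider type II. If $q_m(Z) = 0$, any choices will do. Otherwise, note that $d > \theta N > K$ for large $N$, and that $\gcd(m,P)$ divides $d$. Let $\eta$ be given by Lemma \ref{regular}, so that
\[
|I_d| \geq K^{-1} e^{\eta d} \geq K^{-1} e^{\eta_0 \theta m}.
\]
Distinct points of $I_d$ clash within $J$. A point of $I_d$ is therefore determined by the positions and values of its visible letters in $J$. It follows that at most
\[
(d|\cA| + 1)^{m^{2/3}} = e^{o(m)}
\]
points of $I_d$ have $m^{2/3}$ or fewer visible letters in $J$. For large $N$, at least half of the points of $I_d$ have more.

For each of these, we can greedily select $2c+1$ positions of visible letters that are at least $\sqrt{m}$ from each other and from the ends of $J$. There are at most $(d|\cA|)^{2c+1}$ possibilities for the selected positions and letters. Take the most common one as $(j_e, a_e)_{|e| \leq c}$, and let $b_e$ be any letter clashing with $a_e$. At least $\exp(\eta d - O(\log m))$ points of $I_d$ then satisfy $p_{j_e} = a_e$ for all $e$.

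The header and the patches use $O(\log m)$ cells. Since $d \leq m/2$ and $\eta \leq h < C_1$, we get
\[
\log |\cF_m| \geq \eta d + C_1 (m-d) - O(\log m) \geq \eta m + \tfrac{1}{2}(C_1 - h) m - O(\log m).
\]
For large $N$ this exceeds $\log(K e^{\eta m})$, which proves (a).
\end{proof}

\section{Proofs of Corollaries \ref{cap-cor} and \ref{dec-cor} and Theorem \ref{undec-thm}}\label{sec-conseq}

\subsection{Capacity and decidability below it}

\begin{proof}[Proof of Corollary \ref{cap-cor}]
A synchronizable channel has a pair of non-confusable blocks, so $C>0$ by \eqref{cap-sup}. By Lemma \ref{window}, every independent subshift has entropy at most $C$.

Let $0 \leq h < C$. By Lemma \ref{wlog-letter} we may assume that the channel is letterwise. The construction of the flower, Case 3 of Proposition \ref{separating}, and the estimate for type I make no use of $Z$ or $f$. They give a separating graph whose edge shift is mixing and has entropy greater than $h$. Its image under the label map is an independent mixing SFT $W$ conjugate to it. This proves the first assertion.

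Given $Z$ with $h(Z) < C$, choose such a $W$ with $h(W) > h(Z)$. If $Z$ has no periodic points, it embeds into $W$ by Theorem \ref{krieger-thm}. In general, some finite-to-one extension of $Z$ embeds into $W$, by Corollary 1.3 of \cite{macdonald} applied to the identity map of $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dec-cor}]
If $Z$ is finite, there are only finitely many shift-commuting maps $Z \to X$ to examine. Suppose that $Z$ is infinite. Whether a given local rule defines an encoding is decidable, since this amounts to checking inclusions between SFTs. So we can search for an encoding.

We search at the same time for a failure of (i) or (ii). For each $t$, we can decide whether $(x,\sigma^t x) \in R$ for all $x \in X$. For each $n$, we can decide whether the points of $Z$ of least period at most $n$ can be mapped equivariantly to pairwise non-confusable points, as there are finitely many candidate maps. If they can for every $n$, then (ii) holds by K\H{o}nig's lemma. By Theorem \ref{main-thm}, one of the two searches terminates.
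\end{proof}

\subsection{Undecidability at capacity}

We start from a noiseless channel of capacity $\log \nu$ and add new input words, each confusable with at most two old ones. A halting computation will let us trade a set of old words for a strictly larger set of new ones.

Fix a deterministic Turing machine with one tape, infinite to the right, whose halting problem on nonempty inputs $w$ is undecidable. We arrange that its head visits arbitrarily distant cells whenever it fails to halt; a universal machine that also counts its steps will do. Let $T$ be its tape alphabet and $Q$ its set of states.

A \emph{configuration} is a word $\xi \in T^*(Q \times T)T^*$. It is \emph{interior} if the head is not on its last cell. We regard an attempt to move off the left end as halting. An interior configuration $\xi$ that is not halting then has a successor $\xi^+$ of the same length. We write $[\xi]$ for $\xi$ enclosed in brackets, and put
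\[
\Lambda = T \cup (Q \times T) \cup \{\, [\, ,\, ] \,\}, \qquad \nu = |\Lambda| + 3 .
\]

Let $Y$ be the edge shift of the graph with two vertices, $\nu - 1$ loops at each, and one edge in each direction between them. Its matrix has eigenvalues $\nu$ and $\nu-2$. Hence $h(Y) = \log \nu$, and $Y$ has at least as many points of each least period as the full $\nu$-shift. Identify $\Lambda$ with a set of loops at the first vertex. This leaves $\nu+1$ other loops, which we call \emph{free}.

Given an input $w$, we introduce two families of \emph{foreign words}, written in new letters.
\begin{itemize}
\item For each interior configuration $\xi$, the word $\hat\xi$ is a copy of $[\xi]$ in letters that also record on which side of the head they lie. Its \emph{neighbors} are $[\xi]$ and, unless $\xi$ is halting, $[\xi^+]$.
\item For each $n \geq |w|+2$, let $\xi_{n,0}$ be the initial configuration on input $w$, padded with blanks to length $n$. The word $\iota_n$ is a copy of $[\xi_{n,0}]$ in further new letters: one for each of its first $|w|+1$ positions, one for the padding, and one for the closing bracket. Its only neighbor is $[\xi_{n,0}]$.
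\end{itemize}
Both families are defined by rules on adjacent letters. Allowing a foreign word wherever $Y$ allows a loop at the first vertex therefore defines a mixing $1$-step SFT $X \supset Y$. It also contains the limit points with infinite foreign words.

Define $R \subset X \times X$ by the following symmetric rules.
\begin{enumerate}[label=(\arabic*)]
\item At each coordinate, either the two letters are equal, or one is foreign and the other belongs to $\Lambda$.
\item If a foreign letter faces a letter of $\Lambda$, then so do the adjacent letters of the same foreign word.
\item The letters of $\Lambda$ facing a foreign word are the letters of which it is a copy. The one exception is that, in a word $\hat\xi$ with $\xi$ not halting, the three letters centered at the head may instead be those of $[\xi^+]$.
\end{enumerate}
These rules are local, so $(X,R)$ is a channel with finite memory, and it is computable from $w$. In a confusable pair, each finite foreign word faces either itself or one of its neighbors. The subshift $Y$ is independent, so the channel is synchronizable and $C \geq \log \nu$.

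\begin{lemma}\label{halt}
If the machine halts on $w$, then $C > \log \nu$ and the full $\nu$-shift has an encoding.
\end{lemma}

\begin{proof}
Choose $n$ so large that the whole computation $\xi_0 = \xi_{n,0}, \xi_1, \dots, \xi_j$ consists of interior configurations of length $n$. Let $S = \{ \iota_n, \hat\xi_0, \dots, \hat\xi_j \}$. The neighbors of the words in $S$ are exactly $[\xi_0], \dots, [\xi_j]$. Let $W \subset X$ consist of the points in which all foreign words belong to $S$ and none of these neighbors occurs. Then $W$ is an independent SFT. It is mixing, since any two of its blocks can be joined through the second vertex, where there are loops.

Occurrences of bracketed configurations cannot overlap. So replacing each $[\xi_i]$ by $\hat\xi_i$ is a conjugacy from $Y$ onto the proper subshift of $W$ in which $\iota_n$ does not occur. Hence $C \geq h(W) > \log \nu$, and $q_m(W) \geq q_m(Y)$ for all $m$. By Theorem \ref{krieger-thm}, the full $\nu$-shift embeds into $W$.
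\end{proof}

\begin{lemma}\label{nonhalt}
If the machine does not halt on $w$, then $C = \log \nu$ and the full $\nu$-shift has no encoding.
\end{lemma}

\begin{proof}
We first define an injection $\kappa$ taking each foreign word to one of its neighbors. For each $n \geq |w|+2$, the computation from $\xi_0 = \xi_{n,0}$ passes through distinct interior configurations $\xi_0, \dots, \xi_{j-1}$ and then reaches a configuration $\xi_j$ that is not interior. Put $\kappa(\iota_n) = [\xi_0]$ and $\kappa(\hat\xi_i) = [\xi_{i+1}]$ for $0 \leq i < j$. For all other interior configurations, put $\kappa(\hat\xi) = [\xi]$. This map is injective.

Call a block of $X$ \emph{complete} if it contains the whole of every foreign word that it meets. Applying $\kappa$ to each foreign word turns a complete block $u$ into a block $\kappa(u)$ of $Y$. Suppose that $\kappa(u) = \kappa(v)$. If a foreign word of $u$ overlaps a foreign word of $v$, the brackets force them to occupy the same interval, and they are equal because $\kappa$ is injective. Every other foreign word of $u$ or $v$ faces one of its neighbors, and elsewhere $u$ and $v$ agree.

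Every block of $X$ either lies inside one foreign word or has the form $p\,u\,p'$, where $u$ is complete and $p, p'$ are parts of foreign words, possibly empty. By the previous paragraph, two blocks $p\,u\,p'$ and $p\,v\,p'$ with $\kappa(u) = \kappa(v)$ extend, by the same letters, to a confusable pair of points. The number of subblocks of foreign words having length $j$ is $O(j|T|^j)$, hence $O(|\Lambda|^j)$.

Now let $\lambda > |\Lambda|$, and let $\mathcal{L}$ be a set of blocks of $Y$ with $O(\lambda^j)$ members of each length $j$. Summing over $p$ and $p'$, we obtain the following bound.
\begin{itemize}
\item[$(*)$] A set of pairwise non-confusable blocks of length $n$, whose complete parts $u$ all satisfy $\kappa(u) \in \mathcal{L}$, has $O(\lambda^n)$ elements.
\end{itemize}
Taking $\mathcal{L}$ to be all blocks of $Y$, with $\lambda = \nu$, gives $C \leq \log \nu$.

Suppose that the full $\nu$-shift has an encoding, with image $W$. Then $W$ has exactly $\nu$ fixed points, so $\omega^\infty \notin W$ for one of the $\nu+1$ free loops $\omega$. Hence some power $\omega^r$ does not occur in $W$. Since $\omega \notin \Lambda$, it does not occur in $\kappa(u)$ for any complete block $u$ of $W$. The blocks of $Y$ avoiding $\omega^r$ have growth rate less than $\nu$, so $(*)$ applies to sets of blocks of $W$ with some $\lambda < \nu$. By Lemma \ref{window}, $W$ has at least $\nu^n$ pairwise non-confusable blocks of length $n + 2\ell$ for every $n$. This is a contradiction.
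\end{proof}

\begin{proof}[Proof of Theorem \ref{undec-thm}]
By Lemmas \ref{halt} and \ref{nonhalt}, each of (a) and (b) holds for $(X,R)$ exactly when the machine halts on $w$. It remains to remove the input constraint.

Let $\cA$ be the alphabet of $X$. By Lemma \ref{retract}, there is a sliding block code $\rho: \cA^{\Z} \to X$ that is the identity on $X$, and one can be found by exhaustive search. Let $R' = (\rho \times \rho)^{-1}(R)$. This is an SFT, so $(\cA^{\Z}, R')$ is a channel with finite memory. Every encoding for $R$ is an encoding for $R'$, and if $\psi$ is an encoding for $R'$ then $\rho \circ \psi$ is one for $R$. Thus the same subshifts have encodings through the two channels. Both are synchronizable, so by Corollary \ref{cap-cor} they have the same capacity.
\end{proof}

\begin{rmk}\label{theta-rmk}
Theorem \ref{undec-thm} concerns exact comparison. Approximating $C$ for channels with finite memory is equivalent to approximating the Shannon capacity of graphs. To see this, recode the channel to be letterwise, and let $G_n$ be the graph on $\cB_n(X)$ in which distinct blocks are adjacent when they do not clash. Cutting codewords into pieces, and conversely joining pieces by connectors, gives
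\[
nC \leq \log \Theta(G_n) \leq (n+g) C .
\]
So a proof that $C$ cannot be approximated would also show that $\Theta$ is uncomputable.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{acz} R. Ahlswede, N. Cai and Z. Zhang. Zero-error capacity for models with memory and the enlightened dictator channel. \emph{IEEE Trans. Inform. Theory} 44 (1998).

\bibitem{alon-lubetzky} N. Alon and E. Lubetzky. The Shannon capacity of a graph and the independence numbers of its powers. \emph{IEEE Trans. Inform. Theory} 52 (2006).

\bibitem{boyle} M. Boyle. Lower entropy factors of sofic systems. \emph{Ergodic Theory Dynam. Systems} 3 (1983).

\bibitem{cfk} G. Cohen, E. Fachini and J. K\"orner. Zero-error capacity of binary channels with memory. \emph{IEEE Trans. Inform. Theory} 62 (2016).

\bibitem{elkouss} D. Elkouss and D. P\'erez-Garc\'ia. Memory effects can make the transmission capability of a communication channel uncomputable. \emph{Nature Communications} 9 (2018).

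\bibitem{gilbert} E. N. Gilbert. Synchronization of binary messages. \emph{IRE Trans. Inform. Theory} 6 (1960).

\bibitem{kieffer} J. C. Kieffer. Zero-error stationary coding over stationary channels. \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981).

\bibitem{krieger} W. Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{krieger-sofic} W. Krieger. On the subsystems of certain sofic shifts. arXiv:2507.02717.

\bibitem{kuske-lohrey} D. Kuske and M. Lohrey. Some natural decision problems in automatic graphs. \emph{J. Symbolic Logic} 75 (2010).

\bibitem{lind-marcus} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{macdonald} S. MacDonald. Encoding subshifts through sliding block codes. \emph{Ergodic Theory Dynam. Systems} 44 (2024). Statements are numbered as in the arXiv version of October 2022.

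\bibitem{mmtw} B. Marcus, T. Meyerovitch, K. Thomsen and C. Wu. Factorizable embeddings and the period of an irreducible sofic shift. arXiv:2508.02554.

\bibitem{mmw} B. Marcus, T. Meyerovitch and C. Wu. A Krieger embedding theorem for near Markov sofic shifts. arXiv:2606.25475.

\bibitem{shannon} C. E. Shannon. The zero error capacity of a noisy channel. \emph{IRE Trans. Inform. Theory} 2 (1956).

\end{thebibliography}

\end{document}
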